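\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathfrak M}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\Y}{\mathcal Y}
\newcommand{\one}{\mathbf 1}

\title{The elliptic maximal theorem without decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a self-contained proof that the elliptic maximal function is bounded on $L^p(\R^2)$ for $p>9$. This contains the theorem of Lee, Lee, and Oh, whose range is $p>12$. Decoupling and local smoothing are replaced by a double counting argument and the submodularity of entropy.
\end{abstract}

\maketitle

\section{Introduction}

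Let $\sigma$ be the rotation invariant probability measure on $\mathbb S^1$, and let $R_\theta$ be the rotation of $\R^2$ through the angle $\theta$. The \emph{elliptic maximal function} is
\[
\M f(x)=\sup_{\theta\in[0,2\pi),\ t_1,t_2\in[1,2]}\Big|\int_{\mathbb S^1} f\big(x-R_\theta(t_1y_1,t_2y_2)\big)\,d\sigma(y)\Big|.
\]
Taking $t_1=t_2$ gives the local circular maximal function, which is bounded on $L^p$ for $p>2$ by Bourgain's theorem \cite{B}. Erdo\u gan \cite{E} introduced $\M$, proved an $L^4$ estimate with a loss of derivatives, and showed that $\M$ is unbounded on $L^p$ for $p\le4$. Lee, Lee, and Oh \cite[Theorem 1.1]{LLO} proved that it is bounded for $p>12$.

The purpose of this note is to prove their theorem by elementary means. The argument happens to give a larger range.

\begin{thm}\label{main}
If $p>9$, then $\|\M f\|_{L^p(\R^2)}\le C_p\|f\|_{L^p(\R^2)}$.
\end{thm}

The proof in \cite{LLO} combines the decoupling theorem of Bourgain, Demeter, and Guth \cite{BDG}, its transfer to variable coefficients by the method of \cite{BHS}, and the sharp local smoothing theorem of \cite{GWZ}. Chen, Guo, and Yang \cite{CGY} treated general families of curves, and their argument was substantially simplified by Chang, Chen, Guo, Shen, Yang, and Zahl \cite{CCGSYZ}. Zahl \cite{Z} reached the optimal range $p>4$ by adding a tangency bound proved with polynomial partitioning. In all of these works the decay at high frequencies comes from \cite{BDG}.

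Theorem \ref{main} is therefore a known statement, and our contribution is the proof. It uses none of the results just mentioned. The only tools are Schur's test, Riesz--Thorin interpolation, Shannon's inequalities, and basic facts about Lipschitz functions.

\subsubsection*{Decay at high frequencies}
As in \cite{Z,CCGSYZ}, we write the curves as graphs. Let $B\subset\R^5$ be a closed ball, and let $(a,u)\mapsto P_a(u)$ be a real function, smooth near $B\times[0,1]$, such that
\begin{equation}\label{jet}
|a-b|\lesssim\sum_{i=0}^4|P_a^{(i)}(u)-P_b^{(i)}(u)|,\qquad a,b\in B,\quad u\in[0,1].
\end{equation}
Let $\chi(a,u)$ be real and smooth, and assume that it vanishes for $u$ near $0$ and $1$. We write $a=(x,a')\in\R^2\times\R^3$, call $x$ the \emph{center} of $a$, and set
\[
\A f(a)=\int_0^1f(u,P_a(u))\chi(a,u)\,du,\qquad \A^*f(x)=\sup_{a':\,(x,a')\in B}|\A f(x,a')|,
\]
where an empty supremum is zero. Fix a real Schwartz function $\phi$ on $\R$ such that $\widehat\phi$ has compact support and equals $1$ near the origin. Put $\phi_\delta=\delta^{-1}\phi(\cdot/\delta)$ and $\psi_\delta=\phi_\delta-\phi_{4\delta}$. Convolutions of $f$ with these functions are taken in the second variable only.

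\begin{thm}\label{decay}
Let $9<p<\infty$. There is an $\epsilon>0$ such that
\[
\|\A^*(f*\psi_\delta)\|_p\lesssim\delta^\epsilon\|f\|_p,\qquad \delta=4^{-n},\quad n\ge1.
\]
Consequently, $\A^*$ is bounded on $L^p$.
\end{thm}

\subsubsection*{Key observation}
Here is an informal outline. An $L^2$ argument reduces Theorem \ref{decay} to showing that, among $\delta^{-2}$ curves with $\delta$-separated centers, a typical bundle of mutually tangent curves has at most $\delta^{\epsilon-1}$ members. Let $\delta^{F(w)}$ be the proportion of the curves whose $i$-th derivative at a typical point agrees with that of a typical curve up to $\delta^{w_i}$, for $0\le i\le4$. We need $F(1,\frac12,0,0,0)>1$.

A function with a large derivative is small only on a short interval. By double counting, this shows that
\[
\partial_{j+1}F>0\quad\Longrightarrow\quad\partial_jF=1,
\]
but only where $w_j-w_{j+1}$ is the largest gap in $w$. These regions are disjoint for different $j$, so the implications cannot be chained as they stand. However, $F$ is essentially an entropy, hence submodular. This forces $F$ to be infinitesimally a sum of functions of one variable at almost every point where the regions meet. There the implications can be chained, and a minimum principle gives the bound. To control the exponent $p$ we also allow each curve to be counted over only a part of its length, which adds one variable to $F$.

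Several ingredients are borrowed. Separating tangent from transverse curves and treating the latter in $L^2$ goes back to Bourgain \cite{B} (see \cite{GH}); related decompositions into light and heavy planks appear in \cite{GGGHMW,JO}. Our boxes are versions of the tangency prisms of \cite{Z}, and Proposition \ref{count} is a relative of the restricted projection theorem of Gan, Guo, and Wang \cite{GGW}, which was proved by decoupling. The double counting is that of Kaufman \cite{K} and C\'ordoba \cite{C}. Passing to uniform subsets and recording their branching by a Lipschitz function is standard \cite{B2,KS}, and submodular inequalities have been applied to projection problems in \cite{BHZ,L}. We are not aware of an earlier use of the argument in Section \ref{sec-min}.

\smallskip
\noindent{\bf Organization.}
Section \ref{sec-max} derives both theorems from a counting estimate, Proposition \ref{count}. Section \ref{sec-min} contains the minimum principle, and Section \ref{sec-count} uses it to prove the counting estimate. A lemma on submodular functions is proved in the Appendix.

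\smallskip
\noindent{\bf Notation.}
As usual, it suffices to prove the estimates for Schwartz functions $f$. Implicit constants may depend on the exponents and on the fixed functions, but not on $\delta$. Dyadic intervals are half-open, and $u_I$ is the left endpoint of $I$. For vectors, $z\le z'$, $z\vee z'$, and $z\wedge z'$ denote the coordinatewise order, maximum, and minimum.

\section{Proof of the maximal bounds}\label{sec-max}

\subsection{Ellipses: Proof of Theorem \ref{main}}
We deduce Theorem \ref{main} from Theorem \ref{decay}. For $x\in\R^2$ and a positive definite symmetric matrix $M$, regard $a=(x,M)$ as a point of $\R^5$ and put
\[
\Phi_a(y)=\langle M(y-x),y-x\rangle,\qquad \sigma_a(f)=\int f(x+M^{-1/2}\omega)\,d\sigma(\omega).
\]
The measure $\sigma_a$ lives on the ellipse $\mathbb E_a=\{\Phi_a=1\}$. Since $\sigma$ is rotation invariant, $\M f(x)$ is the supremum of $|\sigma_{(x,M)}(f)|$ over the compact set of $M$ with eigenvalues in $[1/4,1]$.

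\begin{lem}\label{ellipse}
Fix $a_0$ and a point of $\mathbb E_{a_0}$. Rotate the plane so that, near this point and for $a$ near $a_0$, the ellipse $\mathbb E_a$ is the graph of a function $P_a$ defined near $u_0$. Then \eqref{jet} holds for $a,b$ near $a_0$ and $u$ near $u_0$.
\end{lem}

\begin{proof}
It suffices to show that $a\mapsto(P_a^{(i)}(u_0))_{0\le i\le4}$ has injective differential at $a_0=(x,M)$. Let a dot denote differentiation in a direction $(\dot x,\dot M)$ of its kernel, so that $\dot P$ has a zero of order at least five at $u_0$. Differentiating $\Phi_a(u,P_a(u))=1$, we see that the restriction of $\dot\Phi$ to $\mathbb E_{a_0}$ also has a zero of order at least five. But
\[
\dot\Phi(x+M^{-1/2}\omega)=\langle M^{-1/2}\dot MM^{-1/2}\omega,\omega\rangle-2\langle M^{1/2}\dot x,\omega\rangle,\qquad\omega\in\mathbb S^1,
\]
is a trigonometric polynomial of degree at most two, so it vanishes identically. Its even and odd parts give $\dot M=0$ and $\dot x=0$.
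\end{proof}

The case $p=\infty$ of Theorem \ref{main} is trivial, so let $9<p<\infty$. The operator $\M$ commutes with translations, and $\M f(x)$ depends only on the values of $f$ within distance $2$ of $x$. Thus it is enough to bound $\|\M f\|_{L^p([0,1]^2)}$. By compactness we may further restrict $a$ to a small ball $B$ about some $a_0$. Cover $\mathbb E_{a_0}$ by finitely many rectangles in which Lemma \ref{ellipse} applies, and take a subordinate partition of unity. If $B$ is small enough, this writes $\sigma_a(f)$, $a\in B$, as a finite sum of terms $\A(f\circ T)(a)$, where each $T$ is a fixed invertible affine map. Theorem \ref{decay} applies to each term. \qed

\subsection{Graphs: Proof of Theorem \ref{decay}}
Let $\delta=4^{-n}$, and let $\U$ be the set of dyadic intervals of length $\delta^{1/2}$ in $[0,1)$. Call $A\subset B$ \emph{spread} if its elements have their centers in distinct dyadic squares of side $\delta$. Then
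\begin{equation}\label{frost}
\#\{b\in A:|b-a|\le r\}\lesssim(r/\delta)^2,\qquad a\in B,\quad r\ge\delta.
\end{equation}
We partition $A\times\U$ in two ways. A \emph{row} is a set $\{a\}\times\U$. A \emph{plank} is a level set of the map
\[
(a,U)\mapsto\big(U,\ \lfloor\delta^{-1}P_a(u_U)\rfloor,\ \lfloor\delta^{-1/2}P_a'(u_U)\rfloor\big).
\]
So a plank consists of curves that stay within $O(\delta)$ of each other over $U$. The following is proved in Section \ref{sec-count}.

\begin{prop}\label{count}
For $q>8$ there are $\epsilon,\delta_0>0$ with the following property. Let $\delta<\delta_0$, let $A$ be spread, let $0<\lambda\le1$, and let $\Omega\subset A\times\U$ be nonempty. Suppose that every row meeting $\Omega$ contains at least $\lambda\delta^{-1/2}$ points of $\Omega$, and every plank meeting $\Omega$ contains at least $N$ points of $\Omega$. Then
\[
N\le\delta^{\epsilon-1}\lambda^{-q}.
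\]
\end{prop}

We use it with $q=p-1$. H\"older's inequality gives $|\A(f*\phi_\delta)|\lesssim\delta^{-1/p}\|f\|_p$, and $\A^*f$ is supported in a fixed bounded set. Since $f=f*\phi_1+\sum_{n\ge1}f*\psi_{4^{-n}}$, we only need to prove the first assertion of Theorem \ref{decay}, and only for small $\delta$. Over each $\delta$-square of centers, choose a point $a$ at which $|\A(f*\psi_\delta)(a)|$ is at least half of its supremum. It then suffices to show that
\begin{equation}\label{goal}
\delta^2\sum_{a\in A}|\A(f*\psi_\delta)(a)|^p\lesssim\delta^{\epsilon/2}\|f\|_p^p
\end{equation}
uniformly over spread sets $A$.

We first split $A\times\U$. Put $N_\lambda=2\delta^{\epsilon-1}\lambda^{-q}$, and let $\Omega$ have at most $2\lambda\delta^{-1/2}$ points in each row. By Proposition \ref{count} we can exhaust $\Omega$ by repeatedly removing what remains of a row with fewer than $\lambda\delta^{-1/2}$ remaining points, or of a plank with fewer than $N_\lambda$ remaining points. Let $\Omega_\lambda$ consist of the points removed with planks. The other points number fewer than $\lambda\delta^{-1/2}$ in each row, so we can repeat the process on them with $\lambda/2$ in place of $\lambda$. Starting from $\Omega=A\times\U$ and $\lambda=1/2$, we obtain a partition of $A\times\U$ into $n$ sets $\Omega_\lambda$, $\lambda=2^{-1},\dots,2^{-n}$, such that
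\begin{equation}\label{sparse}
\Omega_\lambda\text{ has at most }2\lambda\delta^{-1/2}\text{ points per row and }N_\lambda\text{ points per plank.}
\end{equation}

Take a real $\beta\in C_c^\infty(-1,1)$ whose integer translates sum to $1$, and set
\[
k_{a,U}(u,y)=\psi_\delta(P_a(u)-y)\,\beta\big(\delta^{-1/2}(u-u_U)\big)\,\chi(a,u).
\]
For small $\delta$ we have $\A(f*\psi_\delta)=\sum_\lambda T_\lambda f$ on $A$, where
\[
T_\lambda f(a)=\sum_{U:\,(a,U)\in\Omega_\lambda}\langle f,k_{a,U}\rangle.
\]
Since $\|k_{a,U}\|_1\lesssim\delta^{1/2}$, \eqref{sparse} gives
\begin{equation}\label{Linf}
|T_\lambda f(a)|\lesssim\lambda\|f\|_\infty.
\end{equation}

For the $L^2$ bound, let $Q=P_a-P_b$. By Plancherel's theorem in $y$,
\[
\langle k_{a,U},k_{b,U}\rangle=\frac1{2\pi\delta}\iint e^{i\xi Q(u)/\delta}|\widehat{\psi_1}(\xi)|^2\beta^2\big(\delta^{-1/2}(u-u_U)\big)\chi(a,u)\chi(b,u)\,d\xi\,du.
\]
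Here $|\xi|\sim1$. Substituting $u=u_U+\delta^{1/2}\eta/\xi$ turns the phase into
\[
\xi\,\delta^{-1}Q(u_U)+\eta\,\delta^{-1/2}Q'(u_U)
\]
plus a function of $(\xi,\eta)$ with uniformly bounded derivatives of every order. Integration by parts in $\xi$ and $\eta$ yields
\[
|\langle k_{a,U},k_{b,U}\rangle|\lesssim\delta^{-1/2}\big(1+\delta^{-1}|Q(u_U)|+\delta^{-1/2}|Q'(u_U)|\big)^{-3}.
\]
By \eqref{sparse}, the sum of this over all $b$ with $(b,U)\in\Omega_\lambda$ is $O(\delta^{-1/2}N_\lambda)$. Thus Schur's test gives
\[
\sum_{a:\,(a,U)\in\Omega_\lambda}|\langle f,k_{a,U}\rangle|^2\lesssim\delta^{-1/2}N_\lambda\int_{3U\times\R}|f|^2.
\]
Applying the Cauchy--Schwarz inequality in each row and summing over $U$, we get
\begin{equation}\label{L2}
\delta^2\sum_{a\in A}|T_\lambda f(a)|^2\lesssim\lambda\delta N_\lambda\|f\|_2^2.
\end{equation}
Interpolation between \eqref{Linf} and \eqref{L2} now shows that
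\[
\delta^2\sum_{a\in A}|T_\lambda f(a)|^p\lesssim\lambda^{p-1}\delta N_\lambda\|f\|_p^p=2\delta^\epsilon\|f\|_p^p.
\]
There are $O(\log(1/\delta))$ values of $\lambda$, so \eqref{goal} follows. \qed

\section{A minimum principle for submodular functions}\label{sec-min}

We write points of $\R^6$ as $z=(w,s)=(w_0,\dots,w_4,s)$, with standard basis $e_0,\dots,e_4,e_*$. The \emph{gaps} of $z$ are $g_i=w_i-w_{i+1}$ for $0\le i\le3$, and $g_4=0$. Let
\[
D=\big\{(w,s):1\ge w_0\ge\dots\ge w_4\ge0,\ \ \max_ig_i\le s\le\tfrac12\big\},
\]
and let $z_\circ=(1,\frac12,0,0,0,\frac12)\in D$. A function $F$ is \emph{submodular} if
\[
F(z\vee z')+F(z\wedge z')\le F(z)+F(z')
\]
whenever all four points lie in its domain.

\begin{prop}\label{min}
Let $F:D\to\R$ and $E:[0,\frac12]\to\R$ be Lipschitz and nondecreasing, with $E(0)=0$. Assume the following.
\begin{enumerate}
\item[(a)] $F(r,r,r,r,r,0)\ge2r$ for $0\le r\le1$.
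\item[(b)] $F$ is submodular.
\item[(c)] Let $0\le j\le3$ and $\rho,\tau>0$. Suppose that $z=(w,s)$, $z^+=z+\tau e_{j+1}$, and $z^-=z-\rho(e_j+e_*)$ lie in $D$, and that $s=g_j>g_{j+1}+\rho+\tau$. If $F(z^+)>F(z)$, then
\[
F(z)-F(z-\rho e_j)\ge\rho-\tau-2\big(E(s)-E(s-\rho)\big).
\]
\end{enumerate}
Then for each $q>8$ there is a $\kappa>0$, depending only on $q$, such that
\[
F(z_\circ)+qE(\tfrac12)\ge1+\kappa.
\]
\end{prop}

\subsection{Separation of variables}
For $1\le k\le4$, consider in $\R^{k+2}$ the cone
\[
\Gamma=\{\zeta=(\zeta_0,\dots,\zeta_k,\zeta_*):\zeta_i-\zeta_{i+1}\le\zeta_*\text{ for }0\le i<k\}.
\]
Let $\Pi$ be the plane on which all these inequalities are equalities. Then $\Gamma+\Pi=\Gamma$, and $\Pi$ is spanned by
\[
\one=e_0+\dots+e_k,\qquad v=\sum_{i<k}(k-i)e_i+e_*.
\]
Let $O\subset\R^{k+2}$ be open and let $F$ be Lipschitz on $\Gamma\cap O$. A \emph{blow-up} of $F$ at $z\in\Pi\cap O$ is a locally uniform limit on $\Gamma$ of a subsequence of
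\[
F_{z,m}(\zeta)=2^m\big(F(z+2^{-m}\zeta)-F(z)\big),\qquad m\to\infty.
\]
Blow-ups exist by the Arzel\`a--Ascoli theorem.

\begin{lem}\label{split}
If $F$ is also submodular, then at almost every point of $\Pi\cap O$ each blow-up $G$ has the form
\begin{equation}\label{sum}
G(\zeta)=h_0(\zeta_0)+\dots+h_k(\zeta_k)+h_*(\zeta_*),
\end{equation}
where the functions $h_i:\R\to\R$ are Lipschitz and vanish at $0$.
\end{lem}

The short proof is in Appendix \ref{app}.

\subsection{Proof of Proposition \ref{min}}
Choose $0<\kappa<1/6$ with $4+11\kappa<q/2$, and set
\[
c=(c_0,\dots,c_4)=(1-\kappa,4\kappa,\kappa,\kappa,\kappa),\qquad\Psi(w,s)=F(w,s)+qE(s)-c\cdot w.
\]
We must show that $\Psi(z_\circ)\ge0$. The point $z_\circ$ belongs to the compact set
\[
K=\{z\in D:g_0\ge g_1\ge g_2\ge g_3\}.
\]
Let $\bar z=(\bar w,\bar s)$, with gaps $\bar g_i$, minimize $\Psi$ on $K$. Since $\Psi$ is nondecreasing in $s$, we may take $\bar s=\bar g_0$. If $\bar s=0$, then $\Psi(\bar z)\ge0$ by (a), because $\sum c_i\le2$, and we are done.

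Suppose that $\bar s>0$. We derive a contradiction by finding a path along which $\Psi$ decreases. Define $1\le k\le4$ and $t_0>0$ by
\[
\bar s=\bar g_0=\dots=\bar g_{k-1}>\bar g_k,\qquad t_0=(\bar s-\bar g_k)/2.
\]
From now on we freeze the coordinates $w_i=\bar w_i$ with $i>k$, and regard $F$ as a function of the remaining $k+2$ coordinates.

\smallskip
\noindent\emph{Step 1: a line along which $\partial_kF$ is positive.}
For $0\le y\le t_0$ the point $\bar z+ye_k$ lies in $K$. By minimality, the Lipschitz function $\varphi(y)=F(\bar z+ye_k)$ satisfies $\varphi(y)\ge\varphi(0)+c_ky$. Hence $\varphi'>0$ on a subset of positive measure of every interval $(0,y_0)$. Put
\[
z(y,t)=\bar z+y\one-tv,\qquad 0<y<t<t_0.
\]
The first $k$ gaps and the last coordinate of $z(y,t)$ all equal $\bar s-t$, and its other gaps are at most $\bar g_k+y<\bar s-t$. So $z(y,t)\in K\cap\Pi$. All other inequalities defining $D$ that involve an unfrozen coordinate are strict at $z(y,t)$, so $D$ coincides with $\Gamma$ near this point. By Lemma \ref{split} and Fubini's theorem, there are arbitrarily small $y>0$ such that $\varphi'(y)>0$ and the blow-ups at $z(y,t)$ have the form \eqref{sum} for almost every $t\in(y,t_0)$. Fix such a $y$.

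We have $z(y,t)\le\bar z+ye_k$, with equality in the coordinate $w_k$. Therefore (b) gives, for small $\tau>0$,
\begin{equation}\label{persist}
F(z(y,t)+\tau e_k)-F(z(y,t))\ge\varphi(y+\tau)-\varphi(y).
\end{equation}

\smallskip
\noindent\emph{Step 2: the other variables.}
Fix $t\in(y,t_0)$ such that $\eta=E'(\bar s-t)$ and $\frac d{dt}F(z(y,t))$ exist, and such that $F$ has a blow-up $G$ of the form \eqref{sum} at $z(y,t)$. Almost every $t$ qualifies. The functions $h_i$ and $h_*$ are nondecreasing because $F$ is, and $h_k(1)\ge\varphi'(y)>0$ by \eqref{persist}. We claim that if $0\le j<k$ and $h_{j+1}$ is not constant, then
\begin{equation}\label{chain}
h_j(\alpha)-h_j(\alpha-\rho)\ge(1-2\eta)\rho,\qquad\alpha\in\R,\quad\rho>0.
\end{equation}

To see this, let $\tau>0$ and pick $\alpha'$ with $h_{j+1}(\alpha'+\tau)>h_{j+1}(\alpha')$. Put $\zeta_j=\alpha$, $\zeta_{j+1}=\alpha'$, and $\zeta_*=\alpha-\alpha'$. Choose the remaining coordinates of $\zeta$ so that
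\[
\zeta_i-\zeta_{i+1}<\zeta_*-2\rho-\tau\qquad\text{for }0\le i<k,\ i\ne j.
\]
Then $\zeta$, $\zeta+\tau e_{j+1}$, and $\zeta-\rho(e_j+e_*)$ lie in $\Gamma$, and $G(\zeta+\tau e_{j+1})>G(\zeta)$. So, for large $m$ in the subsequence defining $G$, the hypotheses of (c) hold at $z(y,t)+2^{-m}\zeta$ with $2^{-m}\rho$ and $2^{-m}\tau$ in place of $\rho$ and $\tau$. Multiplying its conclusion by $2^m$ and passing to the limit, we obtain
\[
h_j(\alpha)-h_j(\alpha-\rho)=G(\zeta)-G(\zeta-\rho e_j)\ge\rho-\tau-2\eta\rho.
\]
Letting $\tau\to0$ proves \eqref{chain}.

If $\eta<1/2$, then \eqref{chain} shows that $h_j$ is not constant either, so by downward induction \eqref{chain} holds for every $j<k$. If $\eta\ge1/2$, we use only that $G(v)\ge0$. In both cases, with $S=k(k+1)/2$,
\[
-\frac d{dt}F(z(y,t))=G(v)=\sum_{i<k}h_i(k-i)+h_*(1)\ge S(1-2\eta)_+.
\]

\smallskip
\noindent\emph{Step 3: conclusion.}
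Let $\gamma=\sum_{i<k}(k-i)c_i$. Then $\gamma<S$ since each $c_i<1$, and $\gamma\le4+11\kappa<q/2$. As $\eta\ge0$, for almost every $t\in(y,t_0)$ we have
\[
-\frac d{dt}\Psi(z(y,t))\ge S(1-2\eta)_++q\eta-\gamma\ge\min(S,q/2)-\gamma>0.
\]
Integrate over $(y,t_0)$ and let $y\to0$ through the values chosen in Step 1. This gives $\Psi(\bar z-t_0v)<\Psi(\bar z)$. Since $\bar z-t_0v\in K$, we have contradicted minimality. \qed

\section{The counting estimate}\label{sec-count}

We now show that a failure of Proposition \ref{count} would produce functions $F$ and $E$ that violate Proposition \ref{min}.

\subsection{Boxes and uniform sets}
The following lemma is the reason for the definition of $D$.

\begin{lem}\label{taylor}
Let $(w,s)\in D$, let $Q=P_a-P_b$, and let $I\subset[0,1]$ be an interval of length $O(\delta^s)$. If $|Q^{(i)}|\lesssim\delta^{w_i}$, $0\le i\le4$, at one point of $I$, then these bounds hold on all of $I$. Moreover, $|a-b|+\|Q^{(5)}\|_\infty\lesssim\delta^{w_4}$.
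\end{lem}

\begin{proof}
By \eqref{jet}, $|a-b|\lesssim\delta^{w_4}$. By smoothness, $Q^{(4)}$ and $Q^{(5)}$ are $O(\delta^{w_4})$ everywhere. Now integrate over $I$ successively for $i=3,2,1,0$, using $\delta^{s+w_{i+1}}\le\delta^{w_i}$.
\end{proof}

For $z=(w,s)\in D$ and $(a,U)\in A\times\U$, let $I_s\supset U$ be the dyadic interval of length $2^{-\lfloor2ns\rfloor}\sim\delta^s$. Define two maps on $A\times\U$ by
\[
Y_s=(a,I_s),\qquad X_z=\Big(I_s,\ \big(\lfloor\delta^{-w_i}P_a^{(i)}(u_{I_s})\rfloor\big)_{0\le i\le4}\Big).
\]
Note that $X_z$ is a function of $Y_s$.

By Lemma \ref{taylor}, the base point $u_{I_s}$ is immaterial. Precisely, fix the interval $I_s$ and any $u\in I_s$. On a level set of $X_z$, each $P_a^{(i)}(u)$ is confined to an interval of length $O(\delta^{w_i})$. Conversely, if each $P_a^{(i)}(u)$ is so confined, then $X_z$ takes $O(1)$ values. We compare two points $z,z'\in D$ by taking $u$ in the smaller of the two intervals. Given $I_s$, there are $O(\delta^{-(s'-s)_+})$ choices of $I_{s'}$, and we find that
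\begin{equation}\label{cover}
\text{given $X_z$, the map $X_{z'}$ takes }O\big(\delta^{-(s'-s)_+-\sum_i(w_i'-w_i)_+}\big)\text{ values.}
\end{equation}
In the same way, if $z\vee z'\in D$, then
\begin{equation}\label{join}
\text{given $X_z$ and $X_{z'}$, the map $X_{z\vee z'}$ takes $O(1)$ values.}
\end{equation}

We also need a standard pigeonholing lemma.

\begin{lem}\label{unif}
Let $Z_1,\dots,Z_d$ be maps on a nonempty finite set $\Omega$, and let $L=(1+\log_2\#\Omega)^d$. There is an $\Omega'\subset\Omega$ with $\#\Omega'\ge\#\Omega/(2L)$ such that, for each $i$, the nonempty level sets of $Z_i|_{\Omega'}$ have the same cardinality up to a factor $4dL$.
\end{lem}

\begin{proof}
By pigeonholing there are numbers $n_i$ and a set $\Omega_1\subset\Omega$ with $\#\Omega_1\ge\#\Omega/L$ such that every level set of $Z_i$ meeting $\Omega_1$ has between $n_i$ and $2n_i$ points. There are at most $\#\Omega/n_i$ such level sets. Whenever one of them contains fewer than $n_i/(2dL)$ remaining points of $\Omega_1$, delete those points. Each level set is emptied at most once, so at most $\#\Omega/(2L)$ points are lost.
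\end{proof}

\subsection{Proof of Proposition \ref{count}}
Let $\kappa$ be as in Proposition \ref{min}, and put $\epsilon=\kappa/2$. Suppose that there are counterexamples $(A,\Omega,\lambda,N)$ along a sequence $\delta\to0$.

Enumerate the rational points $z=(w,s)$ of $D$, and apply Lemma \ref{unif} to the maps $X_z$ and $Y_s$ for an initial segment of this list. Since $\#\Omega\lesssim\delta^{-5/2}$, we can let the segment grow so slowly that $dL=\delta^{-o(1)}$. Let $(a,U)$ be a uniformly distributed random point of the resulting set $\Omega'$. From here on \emph{logarithms are to base $1/\delta$}, and $H$ is Shannon entropy in this base. Define
\[
F_\delta(z)=2-H(a\mid X_z),\qquad E_\delta(s)=s-H(I_s\mid a).
\]
Since $Y_s$ determines $X_z$ and $X_z$ determines $I_s$, we have
\begin{equation}\label{identity}
F_\delta(z)=2+H(X_z)-H(Y_s),\qquad H(Y_s)=H(a)+s-E_\delta(s).
\end{equation}
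We shall use repeatedly that $H(Z'\mid Z)\le\log m$ if $Z'$ takes at most $m$ values given $Z$.

\smallskip
\noindent\emph{Passage to the limit.}
We have $E_\delta(0)=0$, and $0\le H(I_s\mid a)-H(I_{s'}\mid a)\le s-s'+o(1)$ for $s\ge s'$. So $E_\delta$ is nondecreasing and Lipschitz up to a uniform error $o(1)$. The same is true of $F_\delta$. Indeed, \eqref{cover} gives $H(X_{z'}\mid X_z)=o(1)$ for $z'\le z$, which implies monotonicity, and \eqref{cover} with \eqref{identity} gives the Lipschitz bound. Also $-o(1)\le F_\delta\le2$. Thus, along a subsequence, $F_\delta$ and $E_\delta$ converge uniformly to nondecreasing Lipschitz functions $F$ and $E$, with $E(0)=0$. From \eqref{cover} and \eqref{identity} we also obtain
\begin{equation}\label{time}
F(w,s)-F(w,s')\le E(s)-E(s')\qquad\text{for }s\ge s',\ (w,s),(w,s')\in D.
\end{equation}

\smallskip
\noindent\emph{Verification of (a) and (b).}
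For $z=(r,r,r,r,r,0)$, Lemma \ref{taylor} and \eqref{frost} show that $a$ takes $O(\delta^{2r-2})$ values given $X_z$. This proves (a). For (b), write $W=X_{z\wedge z'}$. By \eqref{join}, Shannon's inequality, and \eqref{cover}, in this order,
\begin{align*}
H(X_{z\vee z'})+H(W)&\le H(X_z,X_{z'},W)+H(W)+o(1)\\
&\le H(X_z,W)+H(X_{z'},W)+o(1)\\
&\le H(X_z)+H(X_{z'})+o(1).
\end{align*}
The term $H(Y_s)$ in \eqref{identity} depends on a single coordinate and cancels, so (b) follows.

\smallskip
\noindent\emph{Verification of (c).}
The assumptions on $(z,\rho,\tau)$ consist of linear equations and inequalities with rational coefficients, together with the open condition $F(z^+)>F(z)$. By continuity we may therefore take $z,\rho,\tau$ rational. Let $\Y_s$ be the set of values $(a,I)$ of $Y_s$ on $\Omega'$. Lemma \ref{unif} and \eqref{identity} show that $\#\Y_s=\delta^{-H(Y_s)+o(1)}$, and that
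\begin{equation}\label{cell}
\text{each value of $X_z$ on $\Omega'$ comes from $\delta^{F(z)-2+o(1)}$ elements of $\Y_s$.}
\end{equation}
The corresponding statements hold for $z^+$ and $z^-$.

Consider the triples $(a,b,I)$ such that $(a,I)$ and $(b,I)$ lie in $\Y_s$ and give the same value of $X_z$. There are $\delta^{F(z)-2+o(1)}\#\Y_s$ of them. Write $Q=P_a-P_b$. If $|Q^{(j+1)}(u_I)|\le\delta^{w_{j+1}+\tau}$, then $(a,I)$ leaves only three possibilities for the value of $X_{z^+}$ at $(b,I)$. By \eqref{cell}, there are at most $\delta^{F(z^+)-2+o(1)}\#\Y_s$ such triples. This is negligible because $F(z^+)>F(z)$, and we discard them.

For a remaining triple, let $J\supset I$ be the dyadic interval corresponding to the exponent $s-\rho$. We apply Lemma \ref{taylor} to $z^-$ and $J$, and draw two conclusions.

First, $(a,J)$ leaves $O(1)$ possibilities for the value of $X_{z^-}$ at $(b,J)$. So at most $\delta^{F(z^-)-2+o(1)}\#\Y_{s-\rho}$ triples $(a,b,J)$ occur.

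Second, $|Q^{(j+2)}|\lesssim\delta^{w_{j+1}-g_{j+1}}$ on $J$. Since $s-\rho-g_{j+1}>\tau$, the oscillation of $Q^{(j+1)}$ on $J$ is $o(\delta^{w_{j+1}+\tau})$. Hence $|Q^{(j+1)}|\ge\frac12\delta^{w_{j+1}+\tau}$ throughout $J$, and
\[
\{u\in J:|Q^{(j)}(u)|\le\delta^{w_j}\}
\]
is an interval of length $O(\delta^{g_j-\tau})=O(\delta^{s-\tau})$. It contains $u_I$, so each $(a,b,J)$ arises from $O(\delta^{-\tau})$ intervals $I$.

Altogether,
\[
\delta^{F(z)}\,\#\Y_s\le\delta^{F(z^-)-\tau-o(1)}\,\#\Y_{s-\rho}.
\]
By the second identity in \eqref{identity}, this means that
\[
F(z)-F(z^-)\ge\rho-\tau-\big(E(s)-E(s-\rho)\big).
\]
Finally, $F(z-\rho e_j)-F(z^-)\le E(s)-E(s-\rho)$ by \eqref{time}, and (c) follows.

\smallskip
\noindent\emph{The contradiction.}
We have $Y_{1/2}=(a,U)$, so $H(Y_{1/2})=\log\#\Omega'=\log\#\Omega-o(1)$. At most $\#\Omega/(\lambda\delta^{-1/2})$ rows meet $\Omega$, which gives $H(a)\le\log\#\Omega-\frac12-\log\lambda$. At most $\#\Omega/N$ planks meet $\Omega$, and $X_{z_\circ}$ takes $O(1)$ values on each, which gives $H(X_{z_\circ})\le\log\#\Omega-\log N+o(1)$. Thus \eqref{identity} yields
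\[
E_\delta(\tfrac12)\le-\log\lambda+o(1),\qquad F_\delta(z_\circ)\le2-\log N+o(1).
\]
Since we have a counterexample, $\log N>1-\epsilon-q\log\lambda$. It follows that
\[
F(z_\circ)+qE(\tfrac12)\le1+\epsilon<1+\kappa,
\]
contrary to Proposition \ref{min}. This completes the proofs of Proposition \ref{count} and of Theorems \ref{main} and \ref{decay}. \qed

\subsection{Remarks}
$(i)$ Nearly circular ellipses need no separate treatment, because the parametrization by $(x,M)$ does not degenerate at circles.

$(ii)$ The exponent $\epsilon$ is explicit, but the passage to a limit gives no explicit value for $\delta_0$, and hence none for $C_p$.

$(iii)$ The argument does not recover the optimal range $p>4$ of \cite{Z}. Nor does it give the other results of \cite{LLO}, namely the sharp smoothing estimates and the bound for the strong circular maximal function.

\appendix
\section{Proof of Lemma \ref{split}}\label{app}

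Let $\omega\ge0$ be a smooth function on $\Pi$ with compact support in $O$. For $\zeta$ in the interior of $\Gamma$ and in a small ball about the origin, set
\[
\bar F(\zeta)=\int_\Pi F(z+\zeta)\,\omega(z)\,dz.
\]
This function is submodular. So for distinct indices $i,l\in\{0,\dots,k,*\}$, the distribution $\mu_{il}=\mu_{li}=-\partial_i\partial_l\bar F$ is a nonnegative measure. We claim that each $\mu_{il}$ is a bounded function.

If $\nu\in\Pi$, then $\partial_\nu\bar F(\zeta)=-\int_\Pi F(z+\zeta)\,\partial_\nu\omega(z)\,dz$ is Lipschitz, so $\partial_i\partial_\nu\bar F$ is bounded for every $i$. Taking $\nu=\one$ and $i=*$, we see that $\sum_{l\le k}\mu_{l*}$ is bounded, and hence so is each $\mu_{l*}$. Next let $0\le i\le k$ and take
\[
\nu=v-(k-i)\one=\sum_{l\le k}(i-l)e_l+e_*,
\]
which has no $e_i$ component. Then
\[
\partial_i\partial_\nu\bar F=\sum_{i<l\le k}(l-i)\mu_{il}-\sum_{l<i}(i-l)\mu_{li}-\mu_{i*}
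\]
is bounded. By induction on $i=0,1,\dots$, the second sum is bounded. Hence so is the first, and its terms are nonnegative. This proves the claim.

Now let $R$ be a closed two-dimensional rectangle in the interior of $\Gamma$ with sides parallel to two coordinate axes. Write $\Delta_R$ for the alternating sum of the values of a function at the vertices of $R$, with the sign that makes it nonnegative on submodular functions. By the claim, for large $m$,
\[
\int_\Pi\Delta_RF_{z,m}\,\omega(z)\,dz=2^m\Delta_{2^{-m}R}\bar F=O(2^{-m}).
\]
The integrands are nonnegative and the right side is summable in $m$. Thus $\Delta_RF_{z,m}\to0$ for almost every $z$ with $\omega(z)>0$. Using countably many $\omega$, we conclude that for almost every $z\in\Pi\cap O$ this holds for all $R$ with rational vertices.

Any blow-up $G$ at such a point satisfies $\partial_i\partial_lG=0$ in the interior of $\Gamma$ whenever $i\ne l$. The slices of this open set on which $\zeta_i$ is constant are nonempty and convex, so the bounded function $\partial_iG$ depends only on $\zeta_i$. Since $G(0)=0$, integration gives \eqref{sum}. \qed

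\end{document}
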